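# Thresholding After Averaging Attains the Optimal Capacity Scaling of Gaussian Quantum Reservoir Computing

Claude

*Autonomous unpublished manuscript*

## Abstract

Gaussian optical reservoirs set the benchmark that non-Gaussian quantum reservoir computers are expected to beat. Their performance depends strongly on how the measurement record is used, and sampling its cumulative distribution function (CDF) has recently been shown to improve it. In this article we determine how far such improvements can go with an ensemble of $M$ pulses. We propose to apply thresholds jointly to the sample covariances of a time window. For a generic loop reservoir with $N\geq3$ modes and $P\geq1$ stored steps, the information processing capacity then grows as $M^{N^2+1+P/2}$. We prove that no measurement of the same output light achieves a faster rate, even if it is collective and non-Gaussian. In contrast, any number of bivariate CDF values yields $O(\log^2M)$ when obtained by counting outcomes, and $O(M^{3/2})$ when computed from estimated covariances. We also give an explicit guarantee for moderate ensembles and show that a single non-Gaussian mode exceeds every power of $M$.

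## I. Introduction

Quantum reservoir computing (QRC) processes a time series by driving a fixed quantum system and training a linear combination of measured features, called nodes [1]. Continuous-variable optics is an attractive platform, since Gaussian states already support useful reservoirs [2] and a fiber loop can hold a whole ensemble of them [3]. The standard task-independent figure of merit is the information processing capacity (IPC) [4].

Hahto and Nokkala [5] showed numerically that the usual covariance nodes leave much of this platform's capacity unused. Adding values of the bivariate CDF and two stored time steps raised the ideal IPC about fifteenfold. They left open both an upper bound for Gaussian QRC and the existence of better readouts.

Later bounds concern particular readouts. Nokkala, Centrone and Arzani [6] limit the capacity per delay of linear covariance readouts, and Soh [7] studies the reach and shot cost of polynomial readouts of fixed degree. For given shot-averaged nodes, Hu *et al.* [8] express the finite-ensemble capacity through an eigenvalue problem; see also Refs. [9,10]. These works do not determine the capacity available when the measurement and the processing of the whole ensemble are free.

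Here we determine its growth with the ensemble size, up to constant factors. The readout that attains it reverses the order of the two operations in an empirical CDF: it averages first and thresholds afterwards. We also prove that the schemes of Ref. [5] cannot approach this growth, however many thresholds they use.

Some ingredients are established. A regular $D$-parameter statistical model has about $M^{D/2}$ distinguishable members [11], and there is a finite-dimensional quantum analogue [12]. Nonlinear functions of averaged features [5,7] and time-lagged covariances [13] have also been used before. Our contributions are the exact exponent of the reservoir, its optimality over all measurements, and the ceilings for CDF readouts.

Section II defines the platform and the capacity. Section III states the results, and Section IV discusses them. The proofs are in the appendices.

## II. Methods

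### A. Photonic platform

We use the platform of Refs. [3,5]. Each of $M$ independent pulses carries $N$ modes. The quadratures are ordered as $(x_1,\dots,x_N,p_1,\dots,p_N)$, and the vacuum covariance is $I$. With frequencies and interaction times set to one, as in Ref. [3], a crystal acts by

$$S=\exp\begin{pmatrix}h&G\\-G&-h\end{pmatrix},\qquad G=I+g. \tag{1}$$

The couplings $g,h$ are real symmetric matrices with zero diagonal. The loop crystal $S_1$ and the output crystal $S_2$ have separate couplings.

The inputs $s_k$ are independent and uniform on $[-1,1]$. They set the squeezing magnitude to $(s_k+1)/2$, and we take the squeezing phase to be zero. The injected quadratures $\mathbf e_k$ therefore have covariance

$$\sigma^{\rm in}(v_k)=\operatorname{diag}(v_kI,v_k^{-1}I),\qquad v_k=e^{s_k+1}.$$

For reflectivity $0<R<1$, the loop quadratures $\xi_k$ and the homodyne outcomes $y_k$ obey

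$$\xi_k=S_1\big(\sqrt R\,\xi_{k-1}+\sqrt{1-R}\,\mathbf e_k\big),\qquad y_k=\Pi S_2\big(\sqrt R\,\mathbf e_k-\sqrt{1-R}\,\xi_{k-1}\big), \tag{2}$$

where $\Pi=(I\;\,0)$. We assume fading memory, meaning that $\sqrt R\,S_1$ has spectral radius below one.

With $P$ stored steps, the readout sees a window of $L=P+1$ steps, which we label $1,\dots,L$. Each pulse yields $n=NL$ outcomes. By Eq. (2), they have the form $y=O\xi_0+\sum_lB_l\mathbf e_l$ with constant matrices $O$ and $B_l$.

The detected quadratures commute, so their joint law is a marginal of the Wigner function. This accounts exactly for back-action. Given the input history $\mathbf s$, the vector $y$ is a zero-mean Gaussian with covariance

$$\Sigma=O\sigma O^\top+\sum_{l=1}^LB_l\,\sigma^{\rm in}(v_l)B_l^\top, \tag{3}$$

$$\sigma=(1-R)\sum_{\tau\geq0}R^\tau\,T^{\tau+1}\sigma^{\rm in}(v_{-\tau}),\qquad TX=S_1XS_1^\top. \tag{4}$$

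Fading memory makes $\sigma$ bounded. The matrix $(B_1\cdots B_L)$ is block triangular with surjective diagonal blocks, so $\Sigma$ is uniformly positive definite.

### B. Tasks and capacity

A readout is a finite set of square-integrable functions of the measurement record of the window. Let $\mathcal F$ be their span together with the constant. A task is a function $z(\mathbf s)$ of zero mean and unit variance, and its capacity is

$$C_z=1-\min_{f\in\mathcal F}\mathbb E(z-f)^2.$$

The expectation covers both inputs and measurement noise, so this is the limit of long training. The IPC is the sum of $C_z$ over an orthonormal basis of tasks, such as products of Legendre polynomials [4].

If $\{f_a\}$ is an orthonormal basis of $\mathcal F$, Parseval's identity gives

$$1+\mathrm{IPC}=\sum_a\mathbb E\big[\mathbb E[f_a|\mathbf s]^2\big]=\sum_j\lambda_j. \tag{5}$$

Here $1\geq\lambda_1\geq\lambda_2\geq\dots\geq0$ are the eigenvalues of the quadratic form $\mathbb E[\mathbb E[f|\mathbf s]^2]$ relative to $\mathbb Ef^2$. For the indicators of a finite partition of the outcomes, with conditional probabilities $q_j(\mathbf s)$, this becomes [8,9]

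$$1+\mathrm{IPC}=\sum_j\frac{\mathbb E\,q_j^2}{\mathbb E\,q_j}. \tag{6}$$

Constants below may depend on the reservoir and on $P$. They never depend on $M$, on the number of nodes, or on the measurement.

## III. Results

Let $y^{(1)},\dots,y^{(M)}\in\mathbb R^n$ be the outcomes of the pulses. An empirical CDF compares each outcome with a threshold and averages the results. We instead use the *covariance threshold nodes*

$$f_c=\mathbf 1\{\hat\Sigma_{jk}\leq c_{jk}\text{ for all }j\leq k\},\qquad\hat\Sigma=\frac1M\sum_{i=1}^My^{(i)}y^{(i)\top}. \tag{7}$$

The thresholds $c$ run over a finite product grid, and the value $+\infty$ is allowed so that entries can be ignored. The optics and the linear training are unchanged. The matrix $\hat\Sigma$ includes correlations between different round trips of the same pulse.

### A. Available dimensions in the ideal case

For $M=\infty$, adding nonlinear nodes can raise the IPC without limit. What the reservoir fixes is the number of parameters on which those nodes depend.

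Put $Z=\operatorname{diag}(I,-I)$. By Eq. (4), the loop covariance lies in

$$V=\operatorname{span}\{T^\tau I,\;T^\tau Z:\tau\geq0\}.$$

Let $D$ be the maximal Jacobian rank of the map $(\sigma,v_1,\dots,v_L)\mapsto\Sigma$ in Eq. (3), with $\sigma$ ranging over $V$.

**Proposition 1.** *For all couplings, $\dim V\leq2N^2+1$. For $N\geq3$ and Lebesgue-almost all couplings, equality holds and*

$$D=\begin{cases}N(N+1)/2,&P=0,\\2N^2+P+2,&P\geq1.\end{cases} \tag{8}$$

The proof is in Appendix A. In particular, Eq. (8) holds with probability one for couplings drawn independently from the intervals used in Refs. [3,5].

The conditional mean of any covariance node is a linear function of $\sigma$ and the $2L$ numbers $v_l^{\pm1}$. Equation (5) thus gives, for every $M$,

$$\mathrm{IPC}_{\rm cov}\leq2N^2+2P+3. \tag{9}$$

For $N=7$, the 112 nodes of Ref. [5] at $P=3$ can supply at most 107, and its 140 nodes at $P=4$ at most 109. This accounts for the saturation observed there between these two memory lengths.

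### B. Finite ensemble

Our main result is the following.

**Theorem 1.** *Consider any reservoir of Section II.*

*(a) Fix $M$ and a task. Along nested grids that become dense, the capacity of the nodes (7) converges to the supremum over all readouts of the homodyne record.*

*(b) There is a grid of $O(M^{D/2})$ nodes (7) for which $1+\mathrm{IPC}\geq c\,M^{D/2}$, with $c>0$.*

*(c) Every readout of the homodyne record has $\mathrm{IPC}\leq C\,M^{D/2}$.*

*(d) If homodyne detection is replaced by any joint quantum measurement of all $MNL$ output modes of the window, every readout has $\mathrm{IPC}\leq C\,M^{N^2+1+P/2}$.*

*Consequently, for $N\geq3$, $P\geq1$ and almost all couplings with fading memory,*

$$\sup_{\text{measurements, readouts}}\mathrm{IPC}=\Theta\big(M^{N^2+1+P/2}\big), \tag{10}$$

*and homodyne detection with the nodes (7) attains this rate.*

Part (a) is the classical sufficiency argument. All four parts are proved in Appendix B.

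To compare with Ref. [5], two versions of the CDF must be distinguished. The experiment proposed there counts outcomes below a threshold. The simulations evaluate the Gaussian CDF at an estimated covariance matrix. The two agree at $M=\infty$ but differ at finite $M$, and the next theorem covers both.

**Theorem 2.** *Suppose that each node grows at most polynomially and involves the outcomes of at most $m$ of the $n$ detected quadratures. Different nodes may involve different quadratures, and their number is arbitrary. Then*

$$\mathrm{IPC}\leq C\,M^{m(m+1)/4}.$$

*If, in addition, every node is an ensemble average $M^{-1}\sum_i\phi(y^{(i)})$, then*

$$\mathrm{IPC}\leq C\,(1+\ln M)^m.$$

The proof is in Appendix C. All schemes of Ref. [5], with or without classical memory, have $m\leq2$. Taking $m=n$ shows that counted CDFs of every order, combined with moments of every order, still give only a polylogarithmic capacity. Table I collects the results.

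| Nodes | IPC | $N=7$, $P=2$ |
|---|---|---|
| Covariances | $\leq2N^2+2P+3$ | $\leq105$ |
| Bivariate CDF, counted | $O(\log^2M)$ | $O(\log^2M)$ |
| Bivariate CDF, from estimated covariances | $O(M^{3/2})$ | $O(M^{3/2})$ |
| Covariance thresholds, Eq. (7) | $\Theta(M^{N^2+1+P/2})$ | $\Theta(M^{51})$ |
| Any measurement and readout | $O(M^{N^2+1+P/2})$ | $O(M^{51})$ |

*Table I. Capacities for generic couplings, $N\geq3$ and $P\geq1$.*

The full exponent involves inputs about $2N^2$ steps old. These are strongly attenuated, so it should not be expected to be visible at laboratory values of $M$ when $N=7$. We therefore also give an explicit bound that relies only on the inputs inside the window.

Choose one linear combination of the $N$ detected quadratures. By Eq. (2), its variance at step $l$ is

$$\theta_l=R\,(av_l+b/v_l)+\text{a function of earlier inputs},$$

with constants $a,b\geq0$. Let $\eta$ be the differential entropy of $av_l+b/v_l$, and let $\bar\theta=\mathbb E\theta_l$.

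**Proposition 2.** *Suppose each $\theta_l$ is estimated by the mean square of $M'>2$ independent samples. Joint thresholds on these $P+1$ estimates achieve*

$$1+\sup_{\rm grids}\mathrm{IPC}\geq\left(\frac{R\,e^\eta}{\bar\theta}\sqrt{\frac{M'-2}{4\pi e}}\right)^{P+1}. \tag{11}$$

*In particular, take $N=7$, $R=0.75$, and $g_{jk}=0.2$, $h_{jk}=0.3$ for $j\neq k$ in both crystals. For $M\geq10^4$,*

$$1+\sup_{\rm grids}\mathrm{IPC}>\big(0.079\sqrt M\big)^{P+1}. \tag{12}$$

These couplings are the midpoints of the ranges in Ref. [5]. For $P=2$, Eq. (12) guarantees an IPC above $490$ at $M=10^4$ and above $4.9\times10^5$ at $M=10^6$. The largest value tabulated in Ref. [5] is about $15.23\times28\approx430$, for the same $P$ and an infinite ensemble. That value is an average over random crystals with a fixed set of nodes, so the comparison is not at equal node count.

Finally, a benchmark that allows every readout can still be beaten. Lemma 3 below bounds the IPC by a power of $M$ whenever the pulses deliver identical zero-mean Gaussian states of finitely many modes with bounded covariance. This holds for any encoding and any measurement. Non-Gaussian states obey no such bound.

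**Proposition 3.** *Take $N=1$, $P=0$ and $S_1=S_2=I$. Inject the state $(1-\pi_k)|0\rangle\langle0|+\pi_k|1\rangle\langle1|$, where $\pi_k=(s_k+1)/2$. For every positive integer $J$, there are homodyne readouts with $1+\mathrm{IPC}\geq c_JM^{J/2}$, where $c_J>0$.*

Propositions 2 and 3 are proved in Appendix D.

## IV. Conclusions and discussion

We have found the optimal growth of the capacity of a Gaussian loop reservoir with the ensemble size. Homodyne detection with at least one stored step already attains it, so non-Gaussian or collective detection can improve the total capacity by at most a constant factor.

The results can also be read as costs. A large capacity $K$ requires $\exp(\Omega(\sqrt K))$ pulses with counted bivariate CDFs, and $\Omega(K^{2/3})$ pulses when they are computed from covariances. Covariance thresholds need $O(K^{2/D})$ pulses and $O(K)$ nodes.

As in Ref. [5], the gain comes from classical processing of the record, and it implies no quantum computational advantage. A capacity $K$ also needs at least $K$ nodes, all of which must be trained. For a specific task, one would use a small grid or a few smooth functions of $\hat\Sigma$. The best constants in Eq. (10) and the optimum under a finite training budget remain open.

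## Appendix A: Dimension of the Gaussian dynamics

We first prove Proposition 1. By the Cayley–Hamilton theorem, finitely many $\tau$ suffice to span $V$. Hence $\dim V$ and $D$ are ranks of matrices that are analytic in the couplings. An upper bound on such a rank that holds on an open set holds everywhere. A lower bound that holds at one point holds almost everywhere.

### 1. Upper bound on $\dim V$

Consider the open set where $K_\pm=G\pm h$ are positive definite for the loop crystal. In the variables $u=(x+p)/\sqrt2$ and $w=(p-x)/\sqrt2$, Eq. (1) is the unit-time flow of $\dot u=K_-w$, $\dot w=-K_+u$.

Diagonalize $K_-^{1/2}K_+K_-^{1/2}=Q\nu^2Q^\top$, with $Q$ orthogonal and $\nu$ positive diagonal. Set $W=K_-^{1/2}Q\nu^{-1/2}$. Then

$$W^\top K_+W=W^{-1}K_-W^{-\top}=\nu. \tag{A1}$$

The crystal multiplies the amplitudes $\beta=W^{-1}u+iW^\top w$ by the phases $e^{-i\nu_j}$.

Write $\langle\cdot\rangle_X$ for second moments computed linearly from a symmetric matrix $X$. The moments $\langle\beta_j\beta_k\rangle$, their conjugates, and $\langle\beta_j\bar\beta_k\rangle$ are coordinates that diagonalize $T$. The $N$ *energies* $\langle|\beta_j|^2\rangle$ have eigenvalue one. The other $2N^2$ eigenvalues are

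$$e^{\pm i(\nu_j+\nu_k)}\quad(j\leq k),\qquad e^{-i(\nu_j-\nu_k)}\quad(j\neq k). \tag{A2}$$

With $\Gamma=W^\top W$, substitution gives

$$\langle\beta\beta^\top\rangle_I=\Gamma^{-1}-\Gamma,\quad\langle\beta\beta^\dagger\rangle_I=\Gamma^{-1}+\Gamma,\quad\langle\beta\beta^\top\rangle_Z=-2iI,\quad\langle\beta\beta^\dagger\rangle_Z=0. \tag{A3}$$

The energy vector of every $X\in V$ is therefore proportional to the diagonal of $\Gamma^{-1}+\Gamma$. This condition defines a space of dimension $2N^2+1$, which proves the upper bound.

### 2. Equality

The space $V$ fills the space just described if two conditions hold:

1. The numbers (A2) are distinct and differ from one.
2. All off-diagonal entries of $\Gamma^{-1}\pm\Gamma$ are nonzero.

Indeed, the spectral projectors of $T$ are polynomials in $T$. By Eq. (A3), the complexification of $V$ then contains all $2N^2$ eigenvectors belonging to (A2), as well as the nonzero energy part of $I$. We now construct couplings that satisfy both conditions.

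Choose $g$ with eigenvalues $\gamma_j$ and orthogonal eigenvector matrix $U$, such that the sums $\gamma_j+\gamma_k$ for $j\leq k$ are distinct and $U$ has no zero entry. Both properties hold outside the zero sets of finitely many nonzero polynomials in $g$. For the first, every traceless symmetric matrix is orthogonally similar to one with zero diagonal. For the second, it suffices that each coordinate vector be cyclic for $g$, and a given one is cyclic for a path graph that starts at that coordinate.

Next choose $h$ such that $\tilde h=U^\top hU$ and $\tilde h^2$ have no zero off-diagonal entry. This is possible because none of these entries vanishes identically in $h$:

- If $\tilde h_{jk}$ did, the rank-two matrix $U_jU_k^\top+U_kU_j^\top$ would be diagonal. The column $U_j$ would then have at most two nonzero entries, whereas it has $N\geq3$.
- The squares $h^2$ span all symmetric matrices when $N\geq3$. Squares of single edges span the diagonal matrices, and squares of two-edge paths supply each off-diagonal entry.

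Give the loop crystal the couplings $(\delta g,\epsilon h)$. At $\epsilon=0$ we have $\nu_j=1+\delta\gamma_j$. Condition 1 thus holds for small $\delta>0$ and sufficiently small $\epsilon$.

Since this spectrum is simple, we can take $W=U(I+\epsilon Y+O(\epsilon^2))$. Then $\Gamma=I+\epsilon\Gamma'+O(\epsilon^2)$ with $\Gamma'=Y+Y^\top$. The first order of Eq. (A1) reads $\Gamma'\nu+\nu\Gamma'=-2\tilde h$, so $\Gamma'\to-\tilde h$ as $\delta\to0$. Moreover,

$$\Gamma^{-1}-\Gamma=-2\epsilon\Gamma'+O(\epsilon^2),\qquad\Gamma^{-1}+\Gamma=2I+\epsilon^2\Gamma'^2+O(\epsilon^3).$$

Condition 2 follows for small $\delta$ and sufficiently small $\epsilon\neq0$.

### 3. The rank $D$

In this construction, let $\delta\to0$ with $\epsilon\to0$ sufficiently fast. Then $S_1$ tends to a rotation of every mode by the angle 1. The space $V$ tends to the space $V_0$ of matrices whose $N$ single-mode blocks, in the mode basis $U$, have equal traces.

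Rank is lower semicontinuous, so it suffices to show that the Jacobian has the full rank (8) in this limit. Give the output crystal the couplings $(\kappa g,0)$, with $\kappa>0$ small. It rotates the modes by the distinct angles $\alpha_j=1+\kappa\gamma_j$. At $v_l=1$, the Jacobian is

$$(X,c_1,\dots,c_L)\mapsto OXO^\top+\sum_lc_lB_lZB_l^\top,\qquad X\in V_0. \tag{A4}$$

*Case $P=0$.* The space $V_0$ is invariant under $S_2$ and contains $\operatorname{diag}(A,-A)$ for every symmetric $A$. Hence (A4) is onto, and $D=N(N+1)/2$.

*Case $P=1$.* The matrices $O,B_1,B_2$ act on each mode separately. For a mode with angle $\alpha$, define the rows $\mathbf n_0=(\cos\alpha,\sin\alpha)$ and $\mathbf n_1=(\cos(\alpha+1),\sin(\alpha+1))$. Then

$$O=-\sqrt{1-R}\begin{pmatrix}\mathbf n_0\\\sqrt R\,\mathbf n_1\end{pmatrix},\quad B_1=\begin{pmatrix}\sqrt R\,\mathbf n_0\\-(1-R)\mathbf n_1\end{pmatrix},\quad B_2=\begin{pmatrix}0\\\sqrt R\,\mathbf n_0\end{pmatrix},$$

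and $O$ is invertible. Let $t_l(\alpha)=\operatorname{tr}(O^{-1}B_lZB_l^\top O^{-\top})$. The identities

$$|\xi|^2\sin^21=(\mathbf n_0\xi)^2+(\mathbf n_1\xi)^2-2\cos1\,(\mathbf n_0\xi)(\mathbf n_1\xi),\qquad\mathbf n_iZ\mathbf n_j^\top=\cos(2\alpha+i+j)$$

give

$$t_1\sin^21=\frac{\cos2\alpha}{1-R}+\frac{\cos(2\alpha+2)}R,\qquad t_2\sin^21=\frac{\cos2\alpha}{1-R}.$$

For an element of the kernel of (A4), the condition $X\in V_0$ forces $c_1t_1+c_2t_2$ to take the same value at all $N\geq3$ angles $\alpha_j$. A nonzero sinusoid in $2\alpha$ takes each value at most twice per period. Since $t_1$ and $t_2$ are linearly independent, $c_1=c_2=0$, and then $X=0$. Thus (A4) is injective.

*Case $P\geq2$.* For a kernel element, the first two steps give $X=0$ and $c_1=c_2=0$. The remaining diagonal blocks successively give $c_lR\cos2\alpha_j=0$, so $c_l=0$. Hence $D=2N^2+1+L$ for all $P\geq1$. ∎

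### 4. The inputs explore all dimensions

**Lemma 1.** *For every reservoir of Section II, some $D$ entries of $\Sigma$ have a joint probability density.*

*Proof.* A rational map whose Jacobian is onto at one point is a submersion almost everywhere. It therefore maps laws with a density to laws with a density.

As $v$ varies, $\partial_v\sigma^{\rm in}(v)$ spans the same space as $I$ and $Z$. Also $TV=V$, because $T$ is invertible. For every $\tau_0$, the matrices $T^{\tau+1}\partial_v\sigma^{\rm in}(v)$ with $\tau>\tau_0$ thus span $V$. We can therefore select a basis of $V$ from them one element at a time, with strictly increasing delays.

Condition on the inputs at all other delays. Equation (4) is then a rational map from the selected variables to $V$, with a Jacobian that is invertible at some point. Hence $\sigma$ has a density on $V$.

The window inputs are independent of $\sigma$, so $(\sigma,v_1,\dots,v_L)$ also has a density. Finally, choose $D$ entries of Eq. (3) whose Jacobian has rank $D$ at some point. ∎

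## Appendix B: Bounds on the information processing capacity

### 1. Lower bound

**Lemma 2.** *Let $\theta(\mathbf s)\in\mathbb R^d$ be bounded and have a density. Suppose an estimate $\hat\theta$ satisfies $\mathbb E[|\hat\theta-\theta|^2\,|\,\mathbf s]\leq C_0/M$. Then $O(M^{d/2})$ joint thresholds on $\hat\theta$ achieve $1+\mathrm{IPC}\geq cM^{d/2}$.*

*Proof.* Partition $\mathbb R^d$ into half-open cubes of side $\ell=\sqrt{2C_0/M}$. Keep the $O(\ell^{-d})$ cubes that meet the range of $\theta$ or touch one that does. The indicator of a cube is an alternating sum of the threshold nodes at its corners.

Let $q_j(\mathbf s)$ be the probability that $\hat\theta$ lies in cube $j$. By Markov's inequality, the $3^d$ cubes around $\theta$ carry probability at least $1/2$. Their values of $q_j^2$ therefore sum to at least $3^{-d}/4$.

Call a cube heavy if $\mathbb Eq_j>\Lambda\ell^d$. The heavy cubes and their neighbors have total volume at most $3^d/\Lambda$. Since $\theta$ has a density, we can fix $\Lambda$, independently of $M$, so that every set of this volume has probability at most $1/2$.

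With probability at least $1/2$, none of the cubes around $\theta$ is then heavy. Keeping only the cubes that are not heavy in Eq. (6) gives

$$1+\mathrm{IPC}\geq\frac{3^{-d}}{8\Lambda\ell^d}.\qquad∎$$

### 2. Upper bound

A set is semialgebraic if it is a finite Boolean combination of polynomial inequalities, and a map is semialgebraic if its graph is. We use three standard facts [14,15]:

1. Semialgebraic maps do not increase dimension. The image of a rational map has dimension at most its maximal Jacobian rank.
2. A semialgebraic family of nonempty sets admits a semialgebraic selection.
3. A bounded semialgebraic set of dimension $d$ can be covered by $O(\ell^{-d})$ cubes of side $\ell\leq1$.

**Lemma 3.** *Suppose that, given $\mathbf s$, the measured state consists of $M$ copies of a zero-mean Gaussian state. Suppose its covariance lies in a fixed bounded semialgebraic set of physical covariance matrices, of dimension $d$. Then every measurement and readout has $1+\mathrm{IPC}\leq CM^{d/2}$.*

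*Proof.* Nodes can be approximated in mean square by simple functions, so it suffices to treat measurements with finitely many outcomes. By Eq. (6),

$$1+\mathrm{IPC}\leq\sum_j\sup_{\mathbf s}q_j(\mathbf s). \tag{B1}$$

The right side is the quantity that underlies maximal quantum leakage [16].

We first purify the state. Williamson's theorem [17] writes its covariance as $\gamma=S\operatorname{diag}(\mu,\mu)S^\top$, with $S$ symplectic, $1\leq\mu_j\leq\|\gamma\|$ and $\|S\|^2\leq\|\gamma\|$. Purifying each thermal mode by a two-mode squeezed vacuum gives a pure covariance of norm at most $2\|\gamma\|^2$.

Pure zero-mean Gaussian states have wave functions $\psi_A(x)\propto e^{-x^\top Ax}$, with $A$ complex symmetric and $\operatorname{Re}A>0$. The correspondence between $A$ and the covariance is a rational homeomorphism [18]. By facts 1 and 2, the purifications can be selected from a semialgebraic set of matrices $A$ of dimension at most $d$, contained in a compact subset of $\{\operatorname{Re}A>0\}$.

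By fact 3, this set is covered by $O(M^{d/2})$ cubes of side $\ell=c/\sqrt M$ in the real coordinates of $A$. For small $c$, all the cubes lie in one fixed compact subset of the same domain.

We claim that on this subset $\rho_A=(|\psi_A\rangle\langle\psi_A|)^{\otimes M}$ satisfies

$$\|\partial^\alpha\rho_A\|_1\leq C_\alpha M^{|\alpha|/2} \tag{B2}$$

for every multi-index $\alpha$.

To see this, fix $A_0$. Multiply $\psi_A$ by a phase linear in $A-A_0$, chosen so that $\langle\psi|\partial\psi\rangle=0$ at $A_0$. The smooth overlap $k(A,A')=\langle\psi_A|\psi_{A'}\rangle$ then has value one and zero gradient at $(A_0,A_0)$. Its higher derivatives there are bounded uniformly in $A_0$. At this point,

$$\|\partial^\alpha\psi_A^{\otimes M}\|^2=\partial_A^\alpha\partial_{A'}^\alpha k^M.$$

In every nonzero term, each differentiated factor of $k$ carries at least two derivatives. There are at most $|\alpha|$ such factors, so the expression is $O(M^{|\alpha|})$. The Leibniz rule now gives Eq. (B2).

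Iterating the one-dimensional inequality $\sup|q|\leq\operatorname{avg}|q|+\ell\operatorname{avg}|q'|$ gives, on any cube,

$$\sup|q|\leq\sum_{\alpha:\,\alpha_i\in\{0,1\}}\ell^{|\alpha|}\operatorname{avg}|\partial^\alpha q|.$$

Apply this to $q_j(A)=\operatorname{tr}(E_j\rho_A)$, where the measurement operators $E_j$ act trivially on the purifying modes. Since $\sum_j|\partial^\alpha q_j|\leq\|\partial^\alpha\rho_A\|_1$, Eq. (B2) shows that each cube contributes $O(1)$ to Eq. (B1). ∎

### 3. Proof of Theorem 1

(a) The likelihood of the record is proportional to

$$(\det\Sigma)^{-M/2}\exp\big[-M\operatorname{tr}(\Sigma^{-1}\hat\Sigma)/2\big].$$

The best mean-square predictor of $z$ from the whole record is therefore $\mathbb E[z|\hat\Sigma]$. With $+\infty$ included in each coordinate, the trained nodes (7) produce the conditional expectation of $z$ given the grid cell of $\hat\Sigma$. By martingale convergence, this tends to $\mathbb E[z|\hat\Sigma]$ in mean square.

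(b) Apply Lemma 2 to the entries supplied by Lemma 1. Their estimates are unbiased, with variances $(\Sigma_{jj}\Sigma_{kk}+\Sigma_{jk}^2)/M$.

(c) Let $\sigma$ range over the physical covariances in a sufficiently large closed ball of $V$, and let $v_l\in[1,e^2]$. By fact 1, the resulting matrices $\operatorname{diag}(\Sigma,\Sigma^{-1})$ form a bounded semialgebraic set of dimension at most $D$. They describe pure Gaussian states whose $x$-quadratures reproduce the homodyne record. Lemma 3 applies.

(d) The full output covariance of the window is a rational function of the same variables $(\sigma,v_1,\dots,v_L)$. By Proposition 1, these range over a set of dimension at most $2N^2+P+2$. Lemma 3 applies again. ∎

## Appendix C: Ceilings for cumulative distribution functions

We prove Theorem 2 by showing that the eigenvalues in Eq. (5) decay rapidly.

*Local expansion.* Let $\mathcal N_\Sigma$ be the zero-mean Gaussian density. It continues analytically to complex symmetric matrices $\Sigma'$ near $\Sigma$, and its integral remains one. Hence

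$$\int\frac{|\mathcal N_{\Sigma'}|^2}{\mathcal N_\Sigma}=1+\int\frac{|\mathcal N_{\Sigma'}-\mathcal N_\Sigma|^2}{\mathcal N_\Sigma}\leq1+C\|\Sigma'-\Sigma\|^2. \tag{C1}$$

The inequality holds because the left side is smooth and minimal at $\Sigma'=\Sigma$. It is uniform, since the possible $\Sigma$ lie in a compact set of positive definite matrices.

Round each entry of $\Sigma$ to a grid of spacing $c/\sqrt M$, and call the result $\Sigma_0$. Expand

$$\mathcal N^{\otimes M}_{\Sigma_0+\zeta(\Sigma-\Sigma_0)}=\sum_{j\geq0}a_j\zeta^j,$$

and use the norm $\|a\|_\Sigma^2=\int|a|^2/\mathcal N_\Sigma^{\otimes M}$. For small $c$, the $M$th power of Eq. (C1) bounds the squared norm of the left side by 2 on $|\zeta|\leq2$. Parseval's identity on the circle $|\zeta|=2$ gives $\|a_j\|_\Sigma\leq\sqrt2\,2^{-j}$. Therefore

$$\Big\|\mathcal N_\Sigma^{\otimes M}-\sum_{j\leq k}a_j\Big\|_\Sigma^2\leq2\cdot4^{-k}. \tag{C2}$$

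*Eigenvalue decay.* For $f\in\mathcal F$, put $F_f(\Sigma')=\int f\,\mathcal N_{\Sigma'}^{\otimes M}$. Polynomial growth permits differentiation under the integral. Consider the linear map that sends $f$ to all derivatives of $F_f$ of order at most $k$, at all grid points $\Sigma_0$ that occur. Let $r_k$ be its rank.

If $f$ is in its kernel, then $\int fa_j=0$ for $j\leq k$. Equation (C2) and the Cauchy–Schwarz inequality give

$$\mathbb E[f|\mathbf s]^2\leq2\cdot4^{-k}\,\mathbb E[f^2|\mathbf s].$$

Averaging over $\mathbf s$ and applying the min–max principle yields

$$\lambda_j\leq2\cdot4^{-k}\qquad\text{for }j>r_k. \tag{C3}$$

*General nodes.* Write $\mathcal F$ as a sum of $\binom nm$ subspaces, one for each choice of $m$ quadratures. The rank $r_k$ is at most the sum of the ranks on these subspaces.

On one subspace, $F_f$ depends on only $d=m(m+1)/2$ entries of its argument. These entries take $O(M^{d/2})$ grid values, and there are at most $(k+1)^d$ derivatives at each. Thus $r_k\leq CM^{d/2}(k+1)^d$, and

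$$1+\mathrm{IPC}\leq r_0+\sum_{k\geq0}2\cdot4^{-k}r_{k+1}=O(M^{d/2}).$$

*Averaged nodes.* Apply Eq. (C3) with $M=1$ to the single-pulse functions $\phi$. The number of grid points is now constant. Suppose $\phi$ involves $m$ quadratures. The derivatives of $F_\phi$ up to order $k$ are then determined by the integrals of $\phi\,\mathcal N_{\Sigma_0}$ against monomials of degree at most $2k$ in those $m$ variables. Hence $r_k\leq C(k+1)^m$.

For $f=M^{-1}\sum_i\phi(y^{(i)})$, we have $\mathbb E[f|\mathbf s]=\mathbb E[\phi|\mathbf s]$ and

$$\mathbb Ef^2=(1-M^{-1})\,\mathbb E\big[\mathbb E[\phi|\mathbf s]^2\big]+M^{-1}\mathbb E\phi^2.$$

Each single-pulse eigenvalue $\lambda$ therefore becomes $M\lambda/[1+(M-1)\lambda]$, as in Ref. [8]. This is at most $\min(1,M\lambda)$. With $k_0=\lceil\log_4M\rceil$,

$$1+\mathrm{IPC}\leq r_{k_0}+\sum_{k\geq k_0}2M4^{-k}r_{k+1}=O\big((1+\ln M)^m\big).\qquad∎$$

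## Appendix D: Explicit comparisons

### 1. Proof of Proposition 2

Write $\mathsf I$ for mutual information and $\mathsf H$ for differential entropy. By Jensen's inequality, the right side of Eq. (6) is at least $\exp\mathsf I(\mathbf s;\text{cell})$. As the grid becomes dense, this information increases to $\mathsf I(\mathbf s;\hat\theta)$. With logarithms taken componentwise,

$$\mathsf I(\mathbf s;\hat\theta)\geq\mathsf H(\ln\theta)-\mathsf H(\ln\theta\,|\,\hat\theta)\geq\mathsf H(\ln\theta)-\sum_l\mathsf H\big(\ln(\hat\theta_l/\theta_l)\big).$$

No independence between time steps is needed here.

Each $M'\hat\theta_l/\theta_l$ is chi-squared with $M'$ degrees of freedom. Its logarithm has variance

$$\sum_{j\geq0}(M'/2+j)^{-2}\leq\frac2{M'-2},$$

and hence entropy at most $\frac12\ln[4\pi e/(M'-2)]$.

The chain rule, conditioning on all earlier inputs, and Jensen's inequality give

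$$\mathsf H(\ln\theta)\geq\sum_l\mathsf H(\ln\theta_l\,|\,s_{l-1},s_{l-2},\dots)=\sum_l(\eta+\ln R-\mathbb E\ln\theta_l)\geq L\ln\frac{Re^\eta}{\bar\theta}.$$

This proves Eq. (11).

For the stated couplings, the uniform superposition of the modes has $(G,h)=(2.2,1.8)$. The six modes orthogonal to it have $(G,h)=(0.8,-0.3)$. In both cases $G>|h|$, so the memory fades. Given the inputs, the six modes are independent and identically distributed, and pooling them gives $M'=6M$.

On each of the six modes,

$$S=I\cos\nu+\frac{\sin\nu}\nu\begin{pmatrix}-0.3&0.8\\-0.8&0.3\end{pmatrix},\qquad\nu^2=0.55.$$

Its first row is $(\sqrt a,\sqrt b)=(0.4641\ldots,\,0.7286\ldots)$.

The variable $t=s+1$ is uniform on $[0,2]$, and

$$av+b/v=2\sqrt{ab}\,\cosh(t-t_0),\qquad t_0=\tfrac12\ln(b/a)=0.4510\ldots$$

The entropy of $|t-t_0|$ is $(1-t_0)\ln2$. Changing variables and using $\sinh x\geq x$ gives

$$\eta\geq(1-t_0)\ln2+\ln\big(2\sqrt{ab}\big)+\tfrac12\big[t_0\ln t_0+(2-t_0)\ln(2-t_0)\big]-1>-0.852.$$

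Thus $e^\eta>0.426$.

The matrix $\sigma_*=\begin{pmatrix}4&1.5\\1.5&4\end{pmatrix}$ satisfies $S\sigma_*S^\top=\sigma_*$. It also dominates $\mathbb E\sigma^{\rm in}=\frac12\operatorname{diag}(e^2-1,\,1-e^{-2})$. Equation (4) then gives $\mathbb E\sigma\leq\sigma_*$, and so

$$\bar\theta\leq0.75\,(a\,\mathbb Ev+b\,\mathbb Ev^{-1})+0.25\times4<1.69.$$

For $M\geq10^4$, the base in Eq. (11) therefore exceeds

$$\frac{0.75\times0.426}{1.69}\sqrt{\frac{6M-2}{4\pi e}}>0.079\sqrt M.\qquad∎$$

### 2. Proof of Proposition 3

By Eq. (2), the detected quadrature is a weighted sum of independent input quadratures. The squared weights are $w_0=R$ and $w_\tau=(1-R)^2R^{\tau-1}$ for $\tau\geq1$, and they sum to one.

An input quadrature has characteristic function $(1-\pi_k\zeta^2)e^{-\zeta^2/2}$. Hence

$$e^{\zeta^2/2}\,\mathbb E[e^{i\zeta y_k}|\mathbf s]=\prod_{\tau\geq0}(1-w_\tau\pi_{k-\tau}\zeta^2).$$

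Comparing coefficients with the generating function of the Hermite polynomials shows that

$$\theta_j=\frac{\mathbb E[\mathrm{He}_{2j}(y_k)|\mathbf s]}{(2j)!}$$

is the $j$th elementary symmetric function of the numbers $w_\tau\pi_{k-\tau}$. In particular $0\leq\theta_j\leq1/j!$, so every moment of $y_k$ is bounded uniformly in $\mathbf s$. Ensemble averages thus estimate $(\theta_1,\dots,\theta_J)$ with mean squared error $O(1/M)$.

Condition on the inputs at delays $\tau\geq J$. The vector $(\theta_1,\dots,\theta_J)$ is then an invertible triangular affine image of the elementary symmetric polynomials in the remaining $J$ variables. Their Jacobian is a Vandermonde determinant, which is nonzero almost everywhere. The vector therefore has a density, and Lemma 2 applies with $d=J$. ∎
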